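\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Stab}{\mathrm{Stab}(\mathcal{C})}
\newcommand{\Pt}{\mathrm{Pt}(\mathcal{C})}
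\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\rk}{\mathrm{rk}}

\title{Stability conditions and pointed torsion theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woolf proved that if all hearts obtained from a given one by simple tilts have finite length and finitely many indecomposables, then the stability conditions with these hearts form a component of the space of stability conditions. We extend this description to arbitrary triangulated categories, with no finiteness hypothesis on hearts.

Call a torsion theory in a heart pointed if the classes of its torsion objects, and those of its free objects, each lie in a strictly convex closed cone. We show that the components of the space of stability conditions with the support property correspond bijectively to the classes of pointed torsion theories under tilting and inclusion. The whole complex manifold can be rebuilt from the poset of pointed torsion theories and their cones, and it is homotopy equivalent to the classifying space of this poset. In particular a stability condition exists if and only if a pointed torsion theory does. The torsion theories cannot be forgotten: we give a finite-dimensional algebra for which two tilts lead from one component to another.
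\end{abstract}

\section{Introduction}

A stability condition on a triangulated category $\cC$, in the sense of Bridgeland \cite{Br}, has an abelian heart. So the manifold $\Stab$ of stability conditions is the disjoint union of the subsets $U(\cA)$ on which the heart is $\cA$, and one would like to recover it from the way in which hearts are related by tilting. Woolf \cite[Theorem 2.18]{W1} did this when every heart $\cA_i$ obtained from $\cA$ by finitely many simple tilts has finite length and finitely many indecomposables. In that case $\bigcup_i U(\cA_i)$ is a component. Qiu and Woolf \cite{QW} needed only that the iterated tilts have finite length and finitely many torsion theories, and they proved that the component is contractible. Related results for discrete derived categories and silting-discrete algebras are in \cite{BPP,PSZ,AMY}. All of these concern components in which every heart has finite length, and so exclude even the derived category of $\mathbb{P}^1$. In general it is known that hearts in one component are related by finitely many tilts \cite{W2}. It is also now known that $\Stab$ can be disconnected \cite{No} and can have non-contractible components \cite{CHQY}.

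We remove the finiteness hypotheses as follows. Let $\cC$ be any triangulated category. We consider stability conditions with the support property for a homomorphism from $K(\cC)$ to a lattice $\Lambda$. (We also allow normed groups $\Lambda$ of infinite rank.) Say that a torsion theory $(\cT,\cF)$ in a heart $\cA$ is \emph{pointed} if, for each of $\cT$ and $\cF$, the non-zero objects have non-zero classes lying in a strictly convex closed cone. Every torsion theory in Woolf's situation is pointed. So is the torsion theory $\cT$ generated by the semi-stables of phase greater than $1/2$ in the heart of any stability condition. Recording it divides $U(\cA)$ into convex tiles $U(\cA,\cT)$. There are two elementary ways to change a pointed torsion theory: tilt at it, or replace it by a larger or smaller pointed torsion theory in the same heart. We prove the following.
\begin{enumerate}
\item The union of the tiles reached from any pointed torsion theory by finitely many such moves is a component of $\Stab$, and every component arises in this way (Theorem~\ref{component}). In particular $\Stab\neq\emptyset$ if and only if some heart has a pointed torsion theory.
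\item The pointed torsion theories form a poset $\Pt$. Each determines an open chart of $\Stab$ which is the product of two convex cones. These charts cover $\Stab$, the order determines how they are glued, and
$$
\Stab\simeq B\Pt,
$$
where $B$ denotes the classifying space (Theorem~\ref{model}).
\end{enumerate}
The theorems of Woolf and of Qiu and Woolf are short consequences (Corollary~\ref{finite}). The simplest conceivable generalisation of Woolf's theorem would say that the hearts reached by arbitrary tilts, or by tilts at pointed torsion theories, fill out a component. We show that both versions are false, already for the derived category of a finite-dimensional algebra.

The main step is Theorem~\ref{straighten}. It says that a slicing whose phases agree with those of a charge up to an error $\epsilon<1/2$, and which satisfies the support inequality, can be corrected to a stability condition. The constant $1/2$ is optimal, and our charts use the whole range. The idea of correcting a slicing one thin subcategory at a time comes from the proof of Bridgeland's deformation theorem \cite[\S7]{Br}. Z.~Li \cite[\S4.1]{ZLi} has adapted that proof to slicings which need not underlie a stability condition, for small errors and discrete charges. Our second result may be compared with that of C.~Li \cite{CLi}, who reconstructs $\Stab$ from a real manifold of reduced stability conditions equipped with an order relation. That manifold is defined as a quotient of $\Stab$, whereas $\Pt$ is defined without reference to stability conditions.

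In outline, \S\ref{tilts} and \S\ref{pointed} introduce the poset $\Pt$, and \S\ref{stability} fixes conventions on stability conditions. Slicings are corrected in \S\ref{straightening}, the main results are proved in \S\ref{main}, and \S\ref{contractible} deduces the earlier theorems. The examples in \S\ref{examples} illustrate the results and show in which respects they are sharp.

\section{Pointed tilts and stability conditions}

Throughout, $\cC$ is an essentially small triangulated category, and subcategories are full and closed under isomorphism. We write $\cS^\perp$ for the objects receiving no non-zero morphism from $\cS$, and angle brackets for closure under extensions.

We fix a homomorphism $v\colon K(\cC)\to\Lambda$ to an abelian group with a \emph{discrete norm}. This is a subadditive function with $\|0\|=0$ and $\|x\|=\|-x\|\geq1$ for $x\neq0$. Let $\Lambda^*_\R$ and $\Lambda^*_\C$ be the Banach spaces of homomorphisms $f$ from $\Lambda$ to $\R$ and to $\C$ for which $\|f\|=\sup_{x\neq0}|f(x)|/\|x\|$ is finite. The main case is a lattice $\Lambda\cong\Z^n$ with the Euclidean norm, for which every homomorphism is bounded. For an object $c$ we write $\|c\|$ and $f(c)$ in place of $\|v(c)\|$ and $f(v(c))$.

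\subsection{Torsion theories and tilts}
\label{tilts}

As in \cite{W1} we specify a $t$-structure by its aisle $\cD$, so that $\cD[1]\subset\cD$ and the heart is $\cA=\cD\cap\cD^\perp[1]$. All $t$-structures are bounded. A \emph{torsion theory} in $\cA$ is a pair $(\cT,\cF)$ of subcategories with $\Hom(\cT,\cF)=0$ such that each object has a subobject in $\cT$ with quotient in $\cF$. It is determined by $\cT$, and we call $\cF$ its free part. The assignment
$$
\cT\longmapsto\cE=\langle\cD,\cT[-1]\rangle
$$
is an isomorphism from the poset of torsion theories in $\cA$ to the poset of $t$-structures with $\cD\subset\cE\subset\cD[-1]$; see \cite{HRS} and \cite[Proposition 2.3]{W1}. The heart of $\cE$ is the left tilt $\langle\cF,\cT[-1]\rangle$ of $\cA$.

\begin{definition}
A \emph{tilt} is a pair $p=(\cD_p,\cE_p)$ of $t$-structures with $\cD_p\subset\cE_p\subset\cD_p[-1]$. Equivalently it is the heart $\cA_p$ of $\cD_p$ together with the torsion theory
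$$
\cT_p=(\cE_p\cap\cD_p^\perp)[1],\qquad \cF_p=\cD_p\cap\cE_p^\perp[1].
$$
We write $p\leq q$ if $\cD_q\subset\cD_p$ and $\cE_p\subset\cE_q$. We set $Lp=(\cE_p,\cD_p[-1])$.
\end{definition}

If $p\leq q$ then $\cT_p\subset\cT_q$ and $\cF_p\supset\cF_q$. The tilt $Lp$ consists of the left-tilted heart with the torsion theory $(\cF_p,\cT_p[-1])$. Since $L^2=[-1]$ the operation $L$ is invertible, and its inverse is right tilting.

\subsection{Pointed torsion theories}
\label{pointed}

\begin{definition}
For a subcategory $\cS$ let $\cS^\vee$ be the set of $f\in\Lambda_\R^*$ for which there is $\delta>0$ with
$$
f(c)\geq\delta\|c\|>0\qquad\text{for all }0\neq c\in\cS.
$$
This is an open convex cone. We say $\cS$ is \emph{pointed} if $\cS^\vee\neq\emptyset$. A tilt $p$, or its torsion theory, is \emph{pointed} if both $\cT_p$ and $\cF_p$ are. The poset of pointed tilts is denoted by $\Pt$.
\end{definition}

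For a lattice this is the condition in the introduction. If $\cS$ is pointed then some additive function is at least $1$ on all its non-zero objects. In particular a pointed heart has finite length. Conversely, if $\Lambda=K(\cC)$ is a lattice then a finite length heart is pointed, by means of its length function. Every torsion theory in a pointed heart is pointed.

\begin{lemma}
\label{free}
Let $\cS$ be the free part of a torsion theory in a heart $\cH$, and suppose $\cS$ is pointed. Then any non-empty subcategory $\cF\subset\cS$ closed under subobjects and extensions is the free part of a torsion theory in $\cH$.
\end{lemma}
\begin{proof}
Choose an additive $f$ which is at least $1$ on non-zero objects of $\cS$. Let $c\in\cH$, and let $c'$ be its largest quotient in $\cS$. A quotient $y\in\cF$ of $c$ is a quotient of $c'$ with kernel in $\cS$, so $f(y)\leq f(c')$. Choose such a quotient $y=c/k$ with $f(y)$ less than $1$ below the supremum of these values. Suppose there were a non-zero map from $k$ to an object of $\cF$, with image $k/k'$. Then $c/k'\in\cF$ and $f(c/k')\geq f(y)+1$, which is impossible. So $\Hom(k,\cF)=0$, and $0\to k\to c\to y\to0$ is the required sequence.
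\end{proof}

\begin{definition}
Two pointed tilts $p$ and $q$ differ by a \emph{move} if either
\begin{enumerate}
\item $q=L^{\pm1}p$, or
\item $\cA_p=\cA_q$ and one of $\cT_p$ and $\cT_q$ contains the other.
\end{enumerate}
We write $p\sim q$ if they are joined by a finite sequence of moves.
\end{definition}

Note that $L^{\pm1}p$ is pointed whenever $p$ is.

\begin{lemma}
\label{moves}
If $p\leq q$ in $\Pt$ then $p\sim q$.
\end{lemma}
\begin{proof}
The pair $p'=(\cD_p,\cE_q)$ is a tilt with $p\leq p'\leq q$. It is pointed because $\cT_{p'}\subset\cT_q$ and $\cF_{p'}\subset\cF_p$. The tilts $p$ and $p'$ differ by a move of the second kind, and so do $Lp'$ and $Lq$.
\end{proof}

\subsection{Slicings and stability conditions}
\label{stability}

A \emph{slicing} \cite[\S3]{Br} is a family of additive subcategories $\cP(\varphi)$, for $\varphi\in\R$, such that
\begin{enumerate}
\item $\cP(\varphi+1)=\cP(\varphi)[1]$;
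\item $\Hom(\cP(\varphi),\cP(\varphi'))=0$ for $\varphi>\varphi'$;
\item each $c\neq0$ has a finite filtration with non-zero factors $b_j\in\cP(\varphi_j)$, its \emph{semi-stable factors}, where $\varphi^+(c)=\varphi_1>\cdots>\varphi_k=\varphi^-(c)$.
\end{enumerate}
For an interval $I$ the objects whose factors have phases in $I$ form an extension-closed subcategory $\cP(I)$. Each $\cP(>t)$ is a $t$-structure with heart $\cP(t,t+1]$. We write $c_{>t}\to c\to c_{\leq t}$ for its truncation triangle. The distance $d(\cP,\cQ)\in[0,\infty]$ is the supremum of the numbers $|\varphi_\cP^\pm(c)-\varphi_\cQ^\pm(c)|$. By \cite[Lemma 6.1]{Br}, the inequality $d(\cP,\cQ)\leq\epsilon$ holds if and only if $\cQ(\varphi)\subset\cP[\varphi-\epsilon,\varphi+\epsilon]$ for all $\varphi$. It is also equivalent to
\begin{equation}
\label{distance}
\cQ(>t+\epsilon)\subset\cP(>t)\subset\cQ(>t-\epsilon)\qquad\text{for all }t.
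\end{equation}

We say a complex number has phase $\varphi$ if it lies in $\R_{>0}e^{i\pi\varphi}$. A \emph{stability condition} is a pair $(Z,\cP)$ of a charge $Z\in\Lambda^*_\C$ and a slicing, such that $Z(c)$ has phase $\varphi$ and $\|c\|\leq K|Z(c)|$ for all $0\neq c\in\cP(\varphi)$. Here $K$ is a constant, and the inequality is the \emph{support property}. The set $\Stab$ of stability conditions is topologised by the distance $\max\{d(\cP,\cQ),\|Z-W\|\}$. It carries the continuous flow which multiplies $Z$ by $e^{i\pi t}$ and adds $t$ to all phases. Two stability conditions with the same charge and with $d(\cP,\cQ)<1$ are equal \cite[Lemma 6.4]{Br}.

We will use the following estimate several times. Suppose $c$ has a filtration with factors $b_1,\ldots,b_k$, where $k\geq1$. Suppose that each $Z(b_j)$ has a phase within $\gamma<1/2$ of $\theta$, and that $\|b_j\|\leq K|Z(b_j)|$. Adding real parts gives
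\begin{equation}
\label{sector}
\re\big(e^{-i\pi\theta}Z(c)\big)\geq K^{-1}\cos(\pi\gamma)\,\|c\|>0.
\end{equation}
(The left side is positive, so $v(c)\neq0$.) For example, if $(Z,\cP)$ is a stability condition then $\cP(I)$ is pointed for every interval $I$ of length less than $1$.

\begin{remark}
\label{scope}
The papers \cite{Br,W1,QW} use the space of all locally-finite stability conditions. If $\Lambda=K(\cC)$ is a lattice then $\Stab$ is the union of the components of that space whose dimension is the rank of $\Lambda$ \cite[Appendix B]{BM}. It contains every stability condition with a finite length heart.

More generally, let $\Sigma$ be a component of that space, of any dimension, containing a point $\sigma$ whose masses $m_\sigma(c)=\sum_j|Z(b_j)|$ are bounded away from zero. Rescale so that they are at least $1$, and give $\Lambda=K(\cC)$ the norm
$$
\|x\|=\inf\{m_\sigma(c)\mid [c]=x\}.
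$$
The dual norm is the norm $\|\cdot\|_\sigma$ which defines the topology in \cite[\S6]{Br}. The masses for any $\tau\in\Sigma$ are within a constant factor of those for $\sigma$ \cite[Proposition 8.1]{Br}. Hence $\Sigma\subset\Stab$, with the same topology. The inclusion of $\Stab$ in the locally-finite space is continuous, by the support property, so $\Sigma$ is a component of $\Stab$. Our results therefore describe every component except those in which masses accumulate at zero, about which we prove nothing.
\end{remark}

\subsection{Straightening a slicing}
\label{straightening}

Fix $Z\in\Lambda_\C^*$. Say that a slicing $\cP$ has \emph{width at most $w$} if there is a constant $K$ such that, for all $0\neq c\in\cP(\varphi)$, the charge $Z(c)$ has a phase in $[\varphi,\varphi+w]$ and $\|c\|\leq K|Z(c)|$. Width zero means that $(Z,\cP)$ is a stability condition.

\begin{lemma}
\label{narrow}
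Suppose $\cP$ has width at most $w$, that $0<\eta\leq w$, and that $w+2\eta<1$. Then there is a slicing $\cP'$ of width at most $w-\eta$ with $\cP'(\varphi)\subset\cP[\varphi-\eta,\varphi]$ for all $\varphi$.
\end{lemma}
\begin{proof}
Put $u=w-\eta$. The notations $\varphi^\pm$, $c_{>t}$ and $c_{\leq t}$ refer to $\cP$.

The semi-stable factors of a non-zero $c\in\cP[r,r+2\eta]$ have charges with phases in $[r,r+2\eta+w]$, an interval of length less than $1$. By (\ref{sector}) the subcategory $\cP[r,r+2\eta]$ is pointed, and on it $\|c\|\leq K'|Z(c)|$ with $K'$ independent of $r$. Moreover $Z(c)$ has a unique phase
$$
\psi(c)\in[\varphi^-(c),\varphi^+(c)+w].
$$
This has the see-saw property: if $c,c',c''$ are non-zero objects of $\cP[r,r+2\eta]$ with $[c]=[c']+[c'']$, then $\psi(c)$ lies weakly between $\psi(c')$ and $\psi(c'')$.

\medskip\noindent\emph{Step 1: a family of $t$-structures.}
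For $t\in\R$ put
$$
\cH_t=\cP(t-\eta,t+1-\eta],\qquad \cS_t=\cP(t-\eta,t].
$$
Then $\cS_t$ is the free part of the torsion theory $\cP(t,t+1-\eta]$ in the heart $\cH_t$. Let $\cF_t$ consist of the objects of $\cS_t$ all of whose non-zero subobjects $a$ in $\cH_t$ have $\psi(a)\leq t+u$. It is closed under subobjects, and under extensions by the see-saw property. By Lemma~\ref{free} it is the free part of a torsion theory $\cT_t$ in $\cH_t$. So
$$
\cD_t=\langle\cP(>t+1-\eta),\cT_t\rangle
$$
is a $t$-structure. It satisfies $\cD_{t+1}=\cD_t[1]$, $\cD_t\cap\cH_t=\cT_t$ and
\begin{equation}
\label{sandwich}
\cP(>t)\subset\cD_t\subset\cP(>t-\eta).
\end{equation}
An object $c$ lies in $\cD_t^\perp$ if and only if $c_{>t-\eta}\in\cF_t$.

\medskip\noindent\emph{Step 2: if $0\neq y\in\cT_t\cap\cS_t$ then $\psi(y)>t$.}
We work in $\cH_t$. Since $y\notin\cF_t$ it has a non-zero subobject $x_0$ with $\lambda_0:=\psi(x_0)>t+u$. Pull back the filtration of the subobject $(y/x_0)_{>t}$ of $y/x_0$ by its semi-stable factors. This gives subobjects $x_0\subset x_1\subset\cdots\subset x_k\subset y$, where $k\geq0$, such that
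$$
x_j/x_{j-1}\in\cP(\varphi_j),\qquad t+1-\eta\geq\varphi_1>\cdots>\varphi_k>t,\qquad y/x_k\in\cS_t.
$$
All the $x_j$ lie in $\cS_t$. For $j\geq1$ put $\lambda_j=\min\{\lambda_0,\varphi_j\}$, so that $t<\lambda_j\leq\lambda_{j-1}\leq t+w$. We show by induction that $\psi(x_j)\geq\lambda_j$.

By the inductive hypothesis $\psi(x_{j-1})\in[\lambda_j,t+w]\subset[\lambda_j,\lambda_j+1)$. The charge of $x_j/x_{j-1}$ has a phase in $[\varphi_j,\varphi_j+w]$. This interval also lies in $[\lambda_j,\lambda_j+1)$, because
$$
\varphi_j+w<\varphi_j+1\qquad\text{and}\qquad\varphi_j+w\leq t+u+1<\lambda_0+1.
$$
Hence the sum $Z(x_j)$ of these two charges has a phase in $[\lambda_j,\lambda_j+1)$. That phase is $\psi(x_j)$, since $\psi(x_j)\in(t-\eta,t+w]\subset(\lambda_j-1,\lambda_j+1)$. This completes the induction, and in particular $\psi(x_k)>t$.

The quotient $y/x_k$ again lies in $\cT_t\cap\cS_t$. If it is non-zero we repeat the argument with it. The process stops because $\cS_t$ is pointed. So $y$ is filtered by objects of $\cS_t$ with $\psi>t$, and therefore $\psi(y)>t$.

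\medskip\noindent\emph{Step 3: $\cD_t\subset\cD_s$ for $s<t$.}
We may assume $t<s+\eta$. Let $c\in\cD_s^\perp$ and put $y=c_{>t-\eta}\in\cP(t-\eta,s]$. We must show that $y\in\cF_t$. We know that $y\in\cF_s$, because it is a subobject of $c_{>s-\eta}$ in $\cH_s$.

Let $a$ be a non-zero subobject of $y$ in $\cH_t$. Let $b=(y/a)_{>s+1-\eta}$, and let $a'\subset y$ be its preimage in $\cH_t$. Then $a'\in\cP(t-\eta,s]$, as this subcategory is closed under subobjects in $\cH_t$. Also $y/a'\in\cP(t-\eta,s+1-\eta]$. Both objects lie in $\cH_s$, so $a'$ is a subobject of $y$ in $\cH_s$ too, and $\psi(a')\leq s+u$. The object $b[-1]$ lies in $\cP(s-\eta,t-\eta]$, so if it is non-zero then $\psi(b[-1])\leq t+u$. Since $[a]=[a']+[b[-1]]$, the see-saw property in $\cP[s-\eta,s+\eta]$ gives $\psi(a)\leq t+u$, as required.

\medskip\noindent\emph{Step 4: the new slicing.}
Define
$$
\cP'(\varphi)=\bigcap_{s<\varphi<t}\cD_s\cap\cD_t^\perp.
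$$
This is contained in $\cP[\varphi-\eta,\varphi]$ by (\ref{sandwich}). The first two axioms for a slicing are immediate.

For the third, fix $c$ and let $\tau_tc\in\cD_t$ be its truncation. By (\ref{sandwich}) this is $0$ for $t\gg0$ and $c$ for $t\ll0$. By Step 3, for $s<t$ there is a canonical map $\tau_tc\to\tau_sc$, with cone in $\cD_s\cap\cD_t^\perp\subset\cP(s-\eta,t]$. Given $r$, choose an additive $f$ which is at least $1$ on the non-zero objects of $\cP[r-\eta,r+\eta]$. For $r\leq s<t\leq r+\eta$ either $\tau_tc\to\tau_sc$ is an isomorphism, or $f(\tau_sc)\geq f(\tau_tc)+1$. So $[r,r+\eta]$ is a finite union of intervals on each of which $\tau_tc$ is constant.

It follows that there are $\varphi_1>\cdots>\varphi_k$ such that $\tau_tc\to\tau_sc$ is an isomorphism whenever $[s,t]$ contains no $\varphi_j$. Choose $t_0>\varphi_1>t_1>\cdots>\varphi_k>t_k$. The objects $\tau_{t_j}c$ form a filtration of $c$. Its $j$th factor does not change as $t_{j-1}$ and $t_j$ approach $\varphi_j$, so it lies in $\cP'(\varphi_j)$. Discarding zero factors gives the required filtration.

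\medskip\noindent\emph{Step 5: its width.}
Let $0\neq c\in\cP'(\varphi)$. We already know that $\|c\|\leq K'|Z(c)|$. For $t>\varphi$ we have $c_{>t-\eta}\in\cF_t$. So each of $c_{>t-\eta}$ and $c_{\leq t-\eta}$ is zero or has $\psi\leq t+u$, and hence $\psi(c)\leq t+u$.

For $\varphi-\eta<s<\varphi$ we have $c\in\cD_s\cap\cH_s=\cT_s$, so its quotient $c_{\leq s}$ lies in $\cT_s\cap\cS_s$. Using Step 2, each of $c_{>s}$ and $c_{\leq s}$ is zero or has $\psi>s$. Hence $\psi(c)>s$. Letting $s$ and $t$ tend to $\varphi$ gives $\psi(c)\in[\varphi,\varphi+u]$.
\end{proof}

\begin{proposition}
\label{correct}
Let $\cP$ be a slicing, $Z\in\Lambda_\C^*$, $K>0$ and $0\leq\epsilon<1/2$. Suppose that for all $0\neq c\in\cP(\varphi)$ the charge $Z(c)$ has a phase in $[\varphi-\epsilon,\varphi+\epsilon]$ and $\|c\|\leq K|Z(c)|$. Then there is a stability condition $(Z,\cQ)$ with $d(\cP,\cQ)\leq\epsilon$.
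\end{proposition}
\begin{proof}
We may assume $\epsilon>0$. The slicing $\cP_0(\varphi)=\cP(\varphi+\epsilon)$ has width at most $2\epsilon<1$. Choose an integer $m$ so large that $\eta=2\epsilon/m$ satisfies $2\epsilon+2\eta<1$. Applying Lemma~\ref{narrow} $m$ times gives a slicing $\cQ$ of width zero with
$$
\cQ(\varphi)\subset\cP_0[\varphi-2\epsilon,\varphi]=\cP[\varphi-\epsilon,\varphi+\epsilon].
$$
This is the required stability condition.
\end{proof}

For a slicing $\cP$ let $V(\cP)\subset\Stab$ be the open set of those $(Z,\cQ)$ with $d(\cP,\cQ)<1/2$. Let $C(\cP)\subset\Lambda_\C^*$ be the open convex cone of those $Z$ for which there is $\delta>0$ with
$$
\re\big(e^{-i\pi\varphi}Z(c)\big)\geq\delta\|c\|>0\qquad\text{for all }\varphi\text{ and all }0\neq c\in\cP(\varphi).
$$

\begin{theorem}
\label{straighten}
For every slicing $\cP$ the charge map is a homeomorphism from $V(\cP)$ onto $C(\cP)$.
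\end{theorem}
\begin{proof}
If $(Z,\cQ)\in V(\cP)$ then (\ref{sector}), applied to the $\cQ$-semi-stable factors of an object of $\cP(\varphi)$, shows that $Z\in C(\cP)$. Two points of $V(\cP)$ have slicings at distance less than $1$, so the map is injective. If $Z\in C(\cP)$ then, because $|Z(c)|\leq\|Z\|\|c\|$, the hypotheses of Proposition~\ref{correct} hold with $K=1/\delta$ and some $\epsilon<1/2$. So the map is surjective.

It is continuous, and it remains to see that it is open. Let $(Z,\cQ)$ be a stability condition with support constant $K$, and let $0<\epsilon<1/2$. If $\|W-Z\|\leq\sin(\pi\epsilon)/K$ then $|W(c)-Z(c)|\leq\sin(\pi\epsilon)|Z(c)|$ for all semi-stable $c$. Proposition~\ref{correct} then gives a stability condition with charge $W$ whose slicing is within $\epsilon$ of $\cQ$.
\end{proof}

In particular the charge map is a local homeomorphism, and it gives $\Stab$ its usual complex structure.

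\subsection{Tiles and charts}
\label{main}

Let $\sigma=(Z,\cQ)$ be a stability condition. For $|r|<1/4$ define a tilt
$$
p_\sigma(r)=\big(\cQ(>r),\ \cQ(>-\tfrac12-r)\big).
$$
Its torsion part is $\cQ(\frac12-r,1+r]$ and its free part is $\cQ(r,\frac12-r]$, so it is pointed. These tilts increase with $r$. Write $p_\sigma=p_\sigma(0)$, and for $p\in\Pt$ define the \emph{tile}
$$
U(p)=U(\cA_p,\cT_p)=\{\sigma\in\Stab\mid p_\sigma=p\}.
$$
Thus $U(\cA)$ is the disjoint union of the $U(p)$ with $\cA_p=\cA$. Some tiles may be empty.

In the other direction, a tilt $p$ determines a slicing $\cP_p$ with $\cP_p(\frac14)=\cF_p$ and $\cP_p(\frac34)=\cT_p$, and with no other phases in $(0,1]$. We write $V(p)=V(\cP_p)$ and $C(p)=C(\cP_p)$, and call $V(p)$ the \emph{chart} of $p$.

\begin{proposition}
\label{chart}
For $p\in\Pt$ the charge map identifies $V(p)$ with the non-empty open convex cone
$$
C(p)=\{e^{i\pi/4}(f+ig)\mid f\in\cF_p^\vee,\ g\in\cT_p^\vee\}.
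$$
It identifies $U(p)\subset V(p)$ with the convex subset on which the charges of non-zero objects of $\cF_p$ have phases in $(0,\frac12]$, and those of $\cT_p$ in $(\frac12,1]$.
\end{proposition}
\begin{proof}
Write $Z=e^{i\pi/4}(f+ig)$ with $f$ and $g$ real. Then $\re(e^{-i\pi/4}Z)=f$ and $\re(e^{-3i\pi/4}Z)=g$, so the first statement is Theorem~\ref{straighten}.

A point of $U(p)$ has slicing within $1/4$ of $\cP_p$, and its charge lies in the stated subset. Conversely, let $Z$ lie in that subset. Proposition~\ref{correct} gives $(Z,\cQ)$ with $d(\cP_p,\cQ)\leq1/4$. So each $c\in\cF_p$ sits in a triangle $a\to c\to b\to a[1]$ with $a\in\cQ(0,\frac12]$ and $b\in\cQ(0)\subset\cP_p[-\frac14,\frac14]$. Both $c$ and $a[1]$ lie in $\cP_p(\geq\frac14)$, so $b\in\cF_p$. Since $Z(b)$ is real, $b=0$. Thus $\cF_p\subset\cQ(0,\frac12]$, and in the same way $\cT_p\subset\cQ(\frac12,1]$. Nested hearts are equal, and it follows that both inclusions are equalities.
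\end{proof}

The next two lemmas determine how the charts overlap.

\begin{lemma}
\label{directed}
Let $\sigma\in\Stab$ and $p\in\Pt$. Then $\sigma\in V(p)$ if and only if $p_\sigma(-r)\leq p\leq p_\sigma(r)$ for some $0\leq r<1/4$. In particular the poset $\{p\mid\sigma\in V(p)\}$ contains $p_\sigma$ and is directed upwards.
\end{lemma}
\begin{proof}
Let $\cQ$ be the slicing of $\sigma$. The $t$-structure $\cP_p(>t)$ is $\cD_p$ for $t\in[-\frac14,\frac14)$ and is $\cE_p$ for $t\in[-\frac34,-\frac14)$. So by (\ref{distance}) we have $d(\cP_p,\cQ)\leq\frac14+r$ if and only if
$$
\cQ(>r)\subset\cD_p\subset\cQ(\geq-r)\quad\text{and}\quad\cQ(>-\tfrac12+r)\subset\cE_p\subset\cQ(\geq-\tfrac12-r).
$$
The condition $p_\sigma(-r)\leq p\leq p_\sigma(r)$ is the same with $>$ in place of $\geq$. We are free to increase $r$ slightly, so the first claim follows. The $p_\sigma(r)$ with $0\leq r<1/4$ then form a cofinal chain in the poset.
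\end{proof}

\begin{lemma}
\label{overlap}
Let $p_0\leq\cdots\leq p_k$ be a chain in $\Pt$. The charge map identifies $\bigcap_jV(p_j)$ with $\bigcap_jC(p_j)$, which is non-empty and convex.
\end{lemma}
\begin{proof}
Torsion parts increase along the chain and free parts decrease. Hence
$$
\bigcap_jC(p_j)=e^{i\pi/4}\big(\cF_{p_0}^\vee+i\,\cT_{p_k}^\vee\big),
$$
which is non-empty and convex. It remains to show that if $p\leq q$ and $Z\in C(p)\cap C(q)$, then the points of $V(p)$ and $V(q)$ with charge $Z$ coincide.

The chain $\cD_q\subset\cD_p\subset\cE_p\subset\cE_q\subset\cD_q[-1]$ and its shifts filter every object, with factors in shifts of the four subcategories
$$
\cD_p\cap\cD_q^\perp,\qquad\cE_p\cap\cD_p^\perp,\qquad\cE_q\cap\cE_p^\perp,\qquad\cD_q[-1]\cap\cE_q^\perp.
$$
For $0<s<1/2$ we obtain a slicing $\cM_s$ by giving these the respective phases
$$
-\tfrac14+s,\qquad-\tfrac14,\qquad-\tfrac14-s,\qquad-\tfrac34.
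$$
Their objects are semi-stable for both $\cM_0:=\cP_q$ and $\cM_{1/2}:=\cP_p$, with phases given by the same formulae. So $d(\cM_s,\cM_{s'})\leq|s-s'|$ for $s,s'\in[0,\frac12]$. The identity
$$
e^{-i\pi(\varphi\pm s)}=\cos(\pi s)\,e^{-i\pi\varphi}+\sin(\pi s)\,e^{-i\pi(\varphi\pm1/2)}
$$
shows that $Z\in C(\cM_s)$ for all $s$. Let $\sigma_s$ be the unique point of $V(\cM_s)$ with charge $Z$. For $s'$ near $s$ we have $\sigma_s\in V(\cM_{s'})$, and so $\sigma_{s'}=\sigma_s$. Hence $\sigma_0=\sigma_{1/2}$.
\end{proof}

\begin{theorem}
\label{component}
For any triangulated category $\cC$ and any pointed tilt $p$, the union
$$
\bigcup_{q\sim p}U(q)=\bigcup_{q\sim p}V(q)
$$
is a component of $\Stab$. This gives a bijection between the classes of pointed tilts under moves and the components of $\Stab$. In particular $\cC$ has a stability condition if and only if some heart in $\cC$ has a pointed torsion theory.
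\end{theorem}
\begin{proof}
We have $U(q)\subset V(q)$. If $\sigma\in V(q)$ then $q$ and $p_\sigma$ have a common upper bound by Lemma~\ref{directed}, so $q\sim p_\sigma$ by Lemma~\ref{moves}. Hence both unions equal $\{\sigma\mid p_\sigma\sim p\}$. As the class of $p$ varies these sets partition $\Stab$. They are open, and they are non-empty by Proposition~\ref{chart}.

It remains to show that each lies in a single component. Every chart is connected. The slicing $\cP_{Lq}$ is obtained from $\cP_q$ by adding $1/2$ to all phases, so the flow carries $V(q)$ onto $V(Lq)$. Tilts which differ by a move of the second kind are comparable, so their charts meet by Lemma~\ref{overlap}. Thus moves do not change the component.
\end{proof}

For the homotopy type we use the following form of the Seifert--van Kampen theorem \cite[Theorem A.3.1]{Lu}. Let $\chi$ be an order-preserving map from a poset $J$ to the open subsets of a space $X$. Suppose that $\{j\mid x\in\chi(j)\}$ has contractible classifying space for every $x\in X$. Then the natural map $\operatorname{hocolim}_J\chi\to X$ is a weak homotopy equivalence.

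\begin{theorem}
\label{model}
Let $\cC$ be any triangulated category.
\begin{enumerate}
\item The complex manifold $\Stab$ is obtained from the disjoint union of the cones $C(p)$, for $p\in\Pt$, by identifying $Z\in C(p)$ with $Z\in C(q)$ exactly when $Z\in C(p')$ for some $p'\geq p,q$.
\item There is a homotopy equivalence $\Stab\simeq B\Pt$, under which the component containing $V(p)$ corresponds to the component containing $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
The charts cover $\Stab$, and each is isomorphic to its cone. A point lying in two charts lies in the chart of a common upper bound, by Lemma~\ref{directed}. Conversely, suppose $p'\geq p,q$ and $Z$ lies in all three cones. By Lemma~\ref{overlap} the three corresponding stability conditions coincide. This proves the first part.

For the second, let $J$ be the set of non-empty finite chains in $\Pt$, ordered by reverse inclusion. Then $BJ$ is the barycentric subdivision of $B\Pt$. Put $\chi(j)=\bigcap_{p\in j}V(p)$. For $\sigma\in\Stab$ the classifying space of $\{j\mid\sigma\in\chi(j)\}$ is the barycentric subdivision of that of $\{p\mid\sigma\in V(p)\}$. This poset is non-empty and directed, so its classifying space is contractible \cite[\S1]{Qu}. Therefore $\operatorname{hocolim}_J\chi\to\Stab$ is a weak equivalence. Each $\chi(j)$ is contractible by Lemma~\ref{overlap}, so the projection $\operatorname{hocolim}_J\chi\to BJ$ is a weak equivalence too. Finally $\Stab$ is a metrisable Banach manifold, and so has the homotopy type of a CW complex \cite{Pa}.
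\end{proof}

Comparing the two theorems, we see that the classes of pointed tilts under moves are the connected components of the poset $\Pt$.

\subsection{Contractible components}
\label{contractible}

Theorem~\ref{model} gives a simple criterion for contractibility.

\begin{proposition}
\label{meets}
Let $\Pi$ be a class of pointed tilts under moves. Suppose that for all $p,q\in\Pi$ the pair $p\cap q=(\cD_p\cap\cD_q,\cE_p\cap\cE_q)$ is a tilt in $\Pi$. Then the corresponding component of $\Stab$ is contractible.
\end{proposition}
\begin{proof}
The map $m_q\colon p\mapsto p\cap q$ preserves the order, and $m_q\leq m_{q'}$ when $q\leq q'$. Comparable maps of posets are homotopic \cite[\S1]{Qu} and $\Pi$ is connected, so all the $m_q$ induce homotopic self-maps of $B\Pi$.

Fix $q\in\Pi$. All its shifts lie in $\Pi$, since $L^2=[-1]$. A move changes each $t$-structure by at most one tilt. So, given a finite subset of $\Pi$, for $k\gg0$ the map $m_{q[-k]}$ is the identity on it and $m_{q[k]}$ is constant on it. Hence the inclusion of any finite subcomplex of $B\Pi$ is null-homotopic, and $B\Pi$ is contractible.
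\end{proof}

To verify the hypothesis we use an argument of a familiar kind; compare \cite{PSZ,AMY}.

\begin{lemma}
\label{intersect}
Let $\cD\subset\cE$ be $t$-structures, and suppose that the heart $\cA$ of $\cD$ has finite length. Then $(\cD,\cD[-1]\cap\cE)$ is a tilt.
\end{lemma}
\begin{proof}
The subcategory $\cT=\{a\in\cA\mid a[-1]\in\cE\}$ is closed under extensions. It is closed under quotients because $(a/a')[-1]$ is an extension of $a'\in\cD$ by $a[-1]$. Since $\cA$ has finite length, $\cT$ is a torsion theory. Any $c\in\cD[-1]$ sits in a triangle $c'\to c\to a[-1]\to c'[1]$ with $c'\in\cD$ and $a\in\cA$. Then $c\in\cE$ if and only if $a\in\cT$. So $\cD[-1]\cap\cE=\langle\cD,\cT[-1]\rangle$.
\end{proof}

\begin{corollary}
\label{finite}
Let $\{\cA_i\}$ consist of a heart $\cA$ and all hearts obtained from it by finite sequences of tilts. If every $\cA_i$ is pointed then $\bigcup_iU(\cA_i)$ is a contractible component of $\Stab$.
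\end{corollary}
\begin{proof}
Every torsion theory in every $\cA_i$ is pointed, and differs from the zero torsion theory by a move. So these torsion theories form exactly one class $\Pi$. The union of its tiles is $\bigcup_iU(\cA_i)$, which is a component by Theorem~\ref{component}.

Let $\cD$ and $\cD'$ be the $t$-structures of two of the $\cA_i$, and choose $k\geq0$ with $\cD[k]\subset\cD'$. Since $(\cD[j]\cap\cD')[-1]\cap\cD'=\cD[j-1]\cap\cD'$, applying Lemma~\ref{intersect} $k$ times shows that $\cD\cap\cD'$ is the $t$-structure of some $\cA_i$. So Proposition~\ref{meets} applies.
\end{proof}

Under the hypothesis of \cite[Theorem 2.18]{W1} every tilt is a composite of simple tilts \cite[Lemma 2.7]{W1}. Taking $\Lambda=K(\cC)$ and using Remark~\ref{scope}, we recover that theorem. In the same way we recover the contractibility of finite-type components \cite[Theorem A]{QW}.

\section{Examples}
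\label{examples}

We begin with sheaves on a curve, where simple tilts do not reach a whole component but moves do. The other two examples show that Theorem~\ref{component} has no version phrased in terms of hearts alone. In the first of them two tilts lead out of a component. In the second a single $U(\cA)$ meets two components.

\subsection{Coherent sheaves on a curve}

Let $\cC$ be the bounded derived category of a smooth complex projective curve $X$, and let $v=(\rk,\deg)$. In $\mathrm{Coh}(X)$ let $\cT$ be generated by the torsion sheaves and the semi-stable bundles of non-negative slope. The free part $\cF$ is generated by the semi-stable bundles of negative slope. The heart is not pointed, but this tilt $p$ is, because $\rk+\deg\in\cT^\vee$ and $\rk-\deg\in\cF^\vee$.

When $X=\mathbb{P}^1$ the heart of $L^{-1}p$ is the Kronecker heart $\langle\mathcal{O},\mathcal{O}(-1)[1]\rangle$. No finite sequence of simple tilts joins it to $\mathrm{Coh}(\mathbb{P}^1)$, see \cite[\S3.2]{W1}, but one move does.

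When $X$ has genus one, take the slicing with $\cP(\frac12)=\mathrm{Coh}(X)$ and the charge $Z=\deg+i\,\rk$. They satisfy the hypotheses of Proposition~\ref{correct} with $\epsilon=1/2$. However, the charge of any stability condition differs from $-\deg+i\,\rk$ by an orientation-preserving real linear map \cite[Theorem 9.1]{Br}, so none has charge $Z$. Thus the bound $\epsilon<1/2$ cannot be improved.

\subsection{A gentle algebra}

Let $\cA$ be the category of finite-dimensional complex representations of the quiver
$$
1\rightrightarrows2\rightrightarrows3\rightrightarrows4,
$$
with each pair of arrows labelled $x,y$ and with the relations $xy=yx=0$. Let $\cC$ be its bounded derived category, and take $\Lambda=K(\cC)\cong\Z^4$. This category was used to disprove the transitivity of the braid action on exceptional collections \cite{CHS,NT}. We separate components using a symmetry which moves a spherical object. This idea is due to Nordskova \cite{No}, and to Dugas \cite{Du} in silting theory.

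\begin{proposition}
There is a finite length heart $\cB$, obtained from $\cA$ by two left tilts at pointed torsion theories, such that $U(\cA)$ and $U(\cB)$ lie in different components of $\Stab$.
\end{proposition}
\begin{proof}
Write $s_j$, $P_j$ and $I_j$ for the simple, projective and injective representations at the vertex $j$. Let $S$ be the Serre functor, so that $SP_j=I_j$. Let $e$ be the representation with $\C$ at each vertex, $x=1$ and $y=0$. It is uniserial with top $s_1$ and socle $s_4$. There are resolutions
$$
0\to P_4\to P_3\to P_2\to P_1\to e\to0,\qquad0\to e\to I_4\to I_3\to I_2\to I_1\to0,
$$
in both of which the differentials are given by $y,x,y$. They show that $Se\cong e[3]$, and that $\Ext^*(e,e)$ is $\C$ in degrees $0$ and $3$ and vanishes otherwise. So $e$ is spherical, and its twist
$$
\Phi(c)=\mathrm{Cone}\big(\Ext^*(e,c)\otimes e\to c\big)
$$
is an autoequivalence \cite{ST}. They also show that $\Ext^*(e,s_j)$ and $\Ext^*(s_j,e)$ are one-dimensional, in degrees $j-1$ and $4-j$ respectively.

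Put $n_4=Ss_4=I_4$ and $n_3=Ss_3[-1]$. The latter is the kernel of the surjection $I_4^2\to I_3$, so both lie in $\cA$. Consider the collection
$$
n_3,\qquad n_4[-1],\qquad s_1[-2],\qquad s_2[-2].
$$
It is exceptional by Serre duality. It is full because its first two terms generate $I_3$ and $I_4$, and its last two generate $I_1$ and $I_2$. There are no morphisms of degree $\leq0$ between distinct terms. Within each pair this holds because the $s_j$ are distinct simples, and from the first pair to the second it holds for degree reasons. A full exceptional collection with this property is the set of simples of a finite length heart \cite[Lemma 3.14]{Ma}. Let $\cB$ be the image of that heart under $\Phi$.

For $j=3,4$ Serre duality shows that $\Ext^*(e,n_j)$ is $\C$ in degree $0$. A non-zero map $e\to n_j$ is injective, since the socle of $n_j$ is a sum of copies of $s_4$. So $\Phi(n_j)=n_j/e$. Also $\Phi(s_1)=(\mathrm{rad}\,e)[1]$, and $\Phi(s_2)$ is an extension $m\in\cA$ of $e$ by $s_2$. The simples of $\cB$ are therefore
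$$
n_3/e,\qquad(n_4/e)[-1],\qquad(\mathrm{rad}\,e)[-1],\qquad m[-2].
$$
Hence the $t$-structures of the two hearts satisfy $\cD_\cA\subset\cD_\cB\subset\cD_\cA[-2]$. By Lemma~\ref{intersect} the intersection $\cE=\cD_\cA[-1]\cap\cD_\cB$ is a $t$-structure, and both $p=(\cD_\cA,\cE)$ and $q=(\cE,\cD_\cB)$ are tilts. They are pointed, because $p$ and $Lq$ are torsion theories in the pointed hearts $\cA$ and $\cB$.

Let $\iota$ be the involution which exchanges $x$ and $y$. It acts trivially on $K(\cC)$, so its action on $\Stab$ preserves charges. Since the charge map is a local homeomorphism, the fixed locus is open and closed. It contains $U(\cA)$. If $\iota$ preserved $\cB$ it would fix each simple of $\cB$, as these have distinct classes. But $\iota(\mathrm{rad}\,e)\not\cong\mathrm{rad}\,e$. So the fixed locus does not meet $U(\cB)$.
\end{proof}

Here $Lp$ and $q$ are pointed torsion theories in the same heart which are not joined by moves. So the inclusion required in a move of the second kind cannot be omitted. The example also shows that the converse of the result of \cite{W2} quoted in the introduction is false. The number of tilts is minimal, since by Theorem~\ref{component} one tilt between pointed hearts never changes the component.

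\subsection{A semi-simple category}

Let $\cA$ be the category of finite-dimensional $\Z$-graded vector spaces, with simples $s_m$. Let $\cC$ be its bounded derived category, and put $v(s_m)=(m,1)\in\Z^2$. The charges $Z_\pm(a,b)=\pm a+ib$ define stability conditions $\sigma_\pm$, both with heart $\cA$.

Each $s_m$ is semi-stable for every stability condition, because $\cC$ is semi-simple. Consider
$$
\nu(\sigma)=\limsup_{m\to\infty}\big(\varphi_\sigma(s_{-m})-\varphi_\sigma(s_m)\big).
$$
The support property forces $Z(1,0)\neq0$, and $Z(s_{\pm m})/m\to\pm Z(1,0)$. So $\nu$ is an odd integer whenever it is finite. It changes by at most twice the distance between slicings, and hence is constant on components. Since $\nu(\sigma_\pm)=\pm1$, the set $U(\cA)$ meets two components. In general, then, a component is not a union of the sets $U(\cA)$, although by Theorem~\ref{component} it is always a union of the tiles $U(\cA,\cT)$.

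\begin{thebibliography}{99}

\bibitem{AMY} T.~Adachi, Y.~Mizuno and D.~Yang, Discreteness of silting objects and $t$-structures in triangulated categories, \emph{Proc. London Math. Soc.} 118 (2019).

\bibitem{BM} A.~Bayer and E.~Macr\`i, The space of stability conditions on the local projective plane, \emph{Duke Math. J.} 160 (2011).

\bibitem{Br} T.~Bridgeland, Stability conditions on triangulated categories, \emph{Ann. of Math.} 166 (2007).

\bibitem{BPP} N.~Broomhead, D.~Pauksztello and D.~Ploog, Discrete derived categories II: the silting pairs CW complex and the stability manifold, \emph{J. London Math. Soc.} 93 (2016).

\bibitem{CHS} W.~Chang, F.~Haiden and S.~Schroll, Braid group actions on branched coverings and full exceptional sequences, \emph{Adv. Math.} (2025).

\bibitem{CHQY} D.~Chen, J.~Huang, Y.~Qiu and F.~Yu, Non-asphericity of strata of genus-one differentials and stability spaces, arXiv:2606.24135.

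\bibitem{Du} A.~Dugas, Some algebras that are not silting connected, \emph{J. Pure Appl. Algebra} 225 (2021).

\bibitem{HRS} D.~Happel, I.~Reiten and S.~Smal\o, Tilting in abelian categories and quasitilted algebras, \emph{Mem. Amer. Math. Soc.} 120 (1996).

\bibitem{CLi} C.~Li, A real reduction of the manifold of Bridgeland stability conditions, arXiv:2506.21995.

\bibitem{ZLi} Z.~Li, Stability conditions on twisted derived categories I: existence and full numerical support, arXiv:2611.16953.

\bibitem{Lu} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Ma} E.~Macr\`i, Stability conditions on curves, \emph{Math. Res. Lett.} 14 (2007).

\bibitem{NT} A.~Nakago and A.~Takahashi, A simple algebraic proof of the non-transitivity of the braid group action on full exceptional sequences, preprint, 2025.

\bibitem{No} A.~Nordskova, Disconnected $\mathrm{Stab}(X)$ and infinitely many braid group orbits, arXiv:2607.25391.

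\bibitem{Pa} R.~Palais, Homotopy theory of infinite dimensional manifolds, \emph{Topology} 5 (1966).

\bibitem{PSZ} D.~Pauksztello, M.~Saor\'in and A.~Zvonareva, Contractibility of the stability manifold for silting-discrete algebras, \emph{Forum Math.} 30 (2018).

\bibitem{QW} Y.~Qiu and J.~Woolf, Contractible stability spaces and faithful braid group actions, \emph{Geom. Topol.} 22 (2018).

\bibitem{Qu} D.~Quillen, Higher algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973.

\bibitem{ST} P.~Seidel and R.~Thomas, Braid group actions on derived categories of coherent sheaves, \emph{Duke Math. J.} 108 (2001).

\bibitem{W1} J.~Woolf, Stability conditions, torsion theories and tilting, \emph{J. London Math. Soc.} 82 (2010); arXiv:0909.0552.

\bibitem{W2} J.~Woolf, Some metric properties of spaces of stability conditions, \emph{Bull. London Math. Soc.} 44 (2012).

\end{thebibliography}

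\end{document}
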